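\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\title{Local continuity of anisotropic $TV$-minimizers without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that anisotropic total variation denoising preserves continuity locally, in every dimension and with an explicit modulus, as soon as the gradient of the anisotropy has a modulus of continuity $o(1/|\log r|)$. No ellipticity or strict convexity is required. In the plane, continuity is locally preserved if and only if the anisotropy is $\mathcal C^1$. For $\mathcal C^{1,1}$ anisotropies, we also show that the singular part of the derivative of the minimizer, Cantor part included, is dominated by that of the datum.
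\end{abstract}

\section{Introduction}
Let $\Omega$ be an open subset of $\R^n$, $n\ge2$. We are concerned with the interior regularity of the local minimizers $u$ of
\begin{equation}\label{rof}
J_g(u;\Omega)=\int_\Omega F(Du)+\int_\Omega\frac{(u-g)^2}{2},
\end{equation}
where $F$ is convex with linear growth. Three cases should be kept in mind:
\begin{enumerate}
\item the Euclidean norm, which gives the model of Rudin, Osher and Fatemi \cite{ROF};
\item an \emph{anisotropy} $F=\varphi$, that is, a convex, positively one-homogeneous function which is positive away from $0$, for instance an $\ell^q$ norm;
\item non homogeneous integrands, such as $\sqrt{1+|p|^2}-1$.
\end{enumerate}
The question is whether $u$ is continuous in a region where $g$ is, whatever happens outside this region.

For the Euclidean norm, the answer is known. Caselles, Chambolle and Novaga \cite{CCN11} proved that local H\"older continuity is preserved when $n\le7$. Mercier \cite[Section 6]{Mer} proved that continuity is preserved in every dimension, by adapting Simon's strict maximum principle \cite{Sim} to the level sets of $u$. His argument gives no modulus, and it rests on the monotonicity formula, which is not available for other norms \cite{All}. Later, Porretta \cite{Por} obtained local Lipschitz bounds in every dimension by Bernstein's method, again for the Euclidean norm.

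For other integrands, there are global estimates on convex domains \cite{Mer,LR} and local results on the jump set, which hold up to $\mathcal H^{n-1}$-negligible sets \cite{CCN07,Jal,Val,CL}. On the other hand, \L asica, Moll and Mucha \cite{LMM} showed that the $\ell^1$ norm can create discontinuities in a non convex domain. We know of no local continuity theorem for non Euclidean norms that holds in all dimensions.

We show that the matter is governed by the modulus of continuity $\sigma$ of $\nabla F$, and that ellipticity is not needed. After some preliminaries in Section \ref{sectools}, the paper goes as follows.
\begin{itemize}
\item Section \ref{secmain} contains the main result. If $g$ has modulus $\omega$, then for every $\gamma<1$, locally,
$$\osc_{B_t}u\le C\Big(\omega(t)+t+\sigma(t^\gamma)\log\frac1t\Big).$$
Thus Mercier's theorem becomes quantitative and holds for all $\mathcal C^{1,\mathrm{Dini}}$ anisotropies, including every $\ell^q$ norm with $1<q<\infty$. A strict comparison principle for singular hypersurfaces follows.
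\item In Section \ref{secC1}, we prove that $\varphi\in\mathcal C^1$ is necessary in every dimension and sufficient in the plane. We also show that the range of H\"older exponents given by the main result is optimal, up to its endpoint.
\item In Section \ref{secsmooth}, we consider smoother integrands. We extend Porretta's interior estimate to smooth elliptic anisotropies. For $\mathcal C^{1,1}$ ones, we prove that $|D^su|\le|D^sg|$ as measures, which answers for these integrands a question recorded in \cite{LR}.
\end{itemize}
One case of the continuity question is left open. If $n\ge3$ and $\varphi$ is $\mathcal C^1$ but fails the logarithmic condition \eqref{logcond}, we only obtain continuity outside an $\mathcal H^{n-1}$-negligible set.

\section{Tools}\label{sectools}
\subsection{Integrands and local minimizers}
Throughout, $F:\R^n\to\R$ is convex and, for some $\mu\ge1$,
\begin{equation}\label{growth}
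\max(0,\mu^{-1}|p|-\mu)\le F(p)\le\mu|p|.
\end{equation}
Hence every $\xi\in\partial F(p)$ satisfies $|\xi|\le\mu$ and $\xi\cdot p\ge F(p)$. For $v\in BV$, $F(Dv)$ is the measure $F(\nabla v)\,dx+F^\infty(D^sv/|D^sv|)\,|D^sv|$, where $F^\infty$ is the recession function. Its integral over an open set is convex and $L^1$-lower semicontinuous in $v$ \cite{AFP}.

\begin{defi}
Let $g\in L^2_{\rm loc}(\Omega)$. A function $u\in BV_{\rm loc}(\Omega)\cap L^2_{\rm loc}(\Omega)$ is a local minimizer with datum $g$ if $J_g(u;U)\le J_g(v;U)$ for every open $U\Subset\Omega$ and every $v$ in the same space such that $v-u$ has compact support in $U$.
\end{defi}
This covers the minimizers of \eqref{rof} with free or Dirichlet boundary conditions. Oscillations are essential oscillations, and $u$ is called continuous if it has a continuous representative. We denote by $K_\eps$ a standard mollifier supported in $B_\eps$.

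For $0<r<1$, we set
$$\sigma(r)=\sup\big\{|\xi-\xi'|\ :\ \xi\in\partial F(p),\ \xi'\in\partial F(p'),\ |p|\ge\mu,\ |p'-p|\le r|p|\big\}.$$
An anisotropy is $\mathcal C^1$ away from $0$ if and only if $\sigma(0^+)=0$, and $\mathcal C^{1,\alpha}$ away from $0$ if and only if $\sigma(r)\le Cr^\alpha$. For $\sqrt{1+|p|^2}-1$, one has $\sigma(r)\le Cr$.

The next lemma is a form of the classical duality between uniform smoothness and uniform convexity.

\begin{lem}\label{lemconv}
Let $|p|\ge\mu$, $p'\in\R^n$, $\xi\in\partial F(p)$ and $\xi'\in\partial F(p')$. Then, for $0<r<1$,
$$(\xi'-\xi)\cdot(p'-p)\ge r|p|\,\big(|\xi'-\xi|-\sigma(r)\big).$$
\end{lem}
\begin{proof}
We may assume $\xi'\ne\xi$. Let $\tilde p=p+r|p|\frac{\xi'-\xi}{|\xi'-\xi|}$ and $\tilde\xi\in\partial F(\tilde p)$, so that $|\tilde\xi-\xi|\le\sigma(r)$. Summing three subgradient inequalities gives
$\xi\cdot(p'-p)+\xi'\cdot(\tilde p-p')+\tilde\xi\cdot(p-\tilde p)\le0$.
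This reads $(\xi'-\xi)\cdot(p'-p)\ge(\xi'-\tilde\xi)\cdot(\tilde p-p)$, whence the claim.
\end{proof}

\subsection{Reduction to Lipschitz solutions}
\begin{defi}
A Lipschitz solution with datum $G$ is a Lipschitz function $v$ for which there is a measurable vector field $z$ with
\begin{equation}\label{EL}
z\in\partial F(\nabla v)\ \text{ a.e.},\qquad \div z=v-G\ \text{ in the sense of distributions}.
\end{equation}
\end{defi}

We build such solutions on a flat torus $\T$. For $v\in L^2(\T)$, let $\mathcal F(v)=\int_\T F(Dv)$, with the value $+\infty$ outside $BV$. For $G\in L^2(\T)$, let $SG$ be the minimizer of $J_G(\cdot\,;\T)$. As the proximal map of $\mathcal F$, $S$ is a contraction of $L^2$, and the minimal value is continuous in $G$. Therefore $G\mapsto\mathcal F(SG)$ is continuous on $L^2$.

As in \cite{LR}, set $F_\eps=F*K_\eps+\frac\eps2|\cdot|^2$. Since $\eps I\le D^2F_\eps\le C_\eps I$, classical elliptic theory provides, for $G\in\mathcal C^\infty(\T)$, a unique smooth solution of
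\begin{equation}\label{ELeps}
v_\eps-\div\nabla F_\eps(\nabla v_\eps)=G\quad\text{on }\T,
\end{equation}
which minimizes the corresponding energy.

\begin{lem}\label{lemtorus}
Let $G,G'\in\mathcal C^\infty(\T)$ and $v=SG$. Then $|\nabla v_\eps|\le\|\nabla G\|_\infty$, $v_\eps\to v$ uniformly, and $\mathcal F(v_\eps)\to\mathcal F(v)$. Moreover, $v$ is a Lipschitz solution with datum $G$, and $\|SG-SG'\|_\infty\le\|G-G'\|_\infty$.
\end{lem}
\begin{proof}
Let $v'_\eps$ correspond to $G'$. At an extremum of $v_\eps-v'_\eps$ the two gradients agree, so $\|v_\eps-v_\eps'\|_\infty\le\|G-G'\|_\infty$. Taking $G'=0$, then a translate of $G$, we bound $v_\eps$ and $\nabla v_\eps$. As $F_\eps\to F$ locally uniformly, minimality gives $\limsup J_G(v_\eps;\T)\le J_G(w;\T)$ for every smooth $w$. This extends to $w=v$, because mollification does not increase $\mathcal F$. By semicontinuity and uniqueness, $v_\eps\to v$ uniformly and $\mathcal F(v_\eps)\to\mathcal F(v)$. The $L^\infty$ contraction follows.

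Let $z$ be a weak-$*$ limit point of $z_\eps=\nabla F_\eps(\nabla v_\eps)$. Then $\div z=v-G$ and $\int z_\eps\cdot\nabla v_\eps=\int(G-v_\eps)v_\eps\to\int z\cdot\nabla v$. For a bounded field $P$, the convexity inequality for $F_\eps$ thus gives in the limit $\int F(P)\ge\int F(\nabla v)+z\cdot(P-\nabla v)$. Hence $z\in\partial F(\nabla v)$ a.e.
\end{proof}

\begin{prop}\label{propapprox}
Let $u$ be a local minimizer with datum $g$ and let $B\Subset\Omega$ be a ball. There are a torus $\T\supset B$, numbers $\delta_j\to0$ and $G_j\in\mathcal C^\infty(\T)$ such that $G_j=g*K_{\delta_j}$ in $B$, $SG_j\to u$ in $L^1(B)$ and a.e.\ in $B$, and $\sup_j\mathcal F(SG_j)<\infty$.
\end{prop}
\begin{proof}
Take balls $B\Subset B'\Subset B''\Subset\Omega$. Multiplying $u$ and $g$ by a cut-off function equal to $1$ on $B''$, we get functions $\bar u$ and $\bar g$ on a large torus. Let $u_j$ minimize
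$$J_{\bar g}(v;\T)+\frac j2\int_{\T\setminus B'}(v-\bar u)^2 .$$
The minimum is at most $J_{\bar g}(\bar u;\T)$. So $\mathcal F(u_j)$ is bounded, and $(u_j)$ is bounded in $BV$. Any $L^1$ limit point $w$ equals $\bar u$ outside $B'$ and satisfies $J_g(w;B'')\le J_g(u;B'')$. Then $w=\bar u$, since otherwise $(w+u)/2$ would contradict the minimality of $u$. Thus $u_j\to\bar u$ in $L^1$.

The optimality condition for $u_j$ says that $u_j=SH_j$, where $H_j=\bar g+j1_{\T\setminus B'}(\bar u-u_j)$ belongs to $L^2(\T)$ and equals $g$ in $B'$. It remains to take $G_j=H_j*K_{\delta_j}$ with $\delta_j$ small enough, and to extract a subsequence.
\end{proof}

\subsection{From mean oscillation to oscillation}
The following lemma is De Giorgi's classical iteration. It plays the role of the density estimates for level sets used in \cite{Mer}.

\begin{lem}\label{lemDG}
Let $v$ be a Lipschitz solution in $B_{7R}$ with $|G|\le M$. There are $M_1,\rho_0,C>0$, depending only on $n,\mu,R,M$, such that $|v|\le M_1$ in $B_{6R}$ and
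\begin{equation}\label{DG}
\osc_{B_\rho(x)}v\le C\rho+C\fint_{B_{2\rho}(x)}\fint_{B_{2\rho}(x)}|v(y)-v(y')|\,dy\,dy'
\end{equation}
whenever $\rho\le\rho_0$ and $B_{2\rho}(x)\subset B_{6R}$.
\end{lem}
\begin{proof}
We claim that if $B_{2\rho}(x)\subset B_{7R}$ and $G\le k_0+1/\rho$ in this ball, then
\begin{equation}\label{DGsup}
\sup_{B_\rho(x)}v\le k_0+\rho+C(n,\mu)\fint_{B_{2\rho}(x)}(v-k_0)^+ .
\end{equation}
Let $k\ge k_0$ and let $\eta$ be a cut-off function in $B_{2\rho}(x)$. Testing \eqref{EL} with $\eta(v-k)^+$ and using \eqref{growth}, we get
$$\frac1\mu\int\eta|\nabla(v-k)^+|\le\int\Big(\mu|\nabla\eta|+\frac\eta\rho\Big)(v-k)^++\mu\int_{\{v>k\}}\eta .$$
For $d\ge\rho$, let $\rho_i=(1+2^{-i})\rho$, $k_i=k_0+(1-2^{-i})d$ and $Y_i=d^{-1}\rho^{-n}\int_{B_{\rho_i}(x)}(v-k_i)^+$. The set $\{v>k_{i+1}\}\cap B_{\rho_i}(x)$ has measure at most $2^{i+1}\rho^nY_i$. With a cut-off between the radii $\rho_{i+1}$ and $\rho_i$, we obtain
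$$\int|\nabla(\eta(v-k_{i+1})^+)|\le C2^id\rho^{n-1}Y_i.$$
The Sobolev and H\"older inequalities give $Y_{i+1}\le C4^iY_i^{1+1/n}$, so $Y_i\to0$ if $Y_0\le c(n,\mu)$. The choice $d=\rho+C\fint_{B_{2\rho}(x)}(v-k_0)^+$ proves \eqref{DGsup}.

Next, testing \eqref{EL} with $\eta^2(v-M)^+$ gives $\|\eta(v-M)^+\|_2\le2\mu\|\nabla\eta\|_2$ for every cut-off $\eta$ in $B_{7R}$. Together with \eqref{DGsup} for $k_0=M$ and $\rho=R/4$, this bounds $v$ from above in $B_{6R}$. All this also applies to $-v$, which is a Lipschitz solution for the integrand $F(-\,\cdot)$, so $|v|\le M_1$. Finally, if $\rho\le\rho_0:=(M+M_1)^{-1}$, we can take for $k_0$ the mean of $v$ on $B_{2\rho}(x)$, and similarly for $-v$. This gives \eqref{DG}.
\end{proof}

\section{A local modulus of continuity}\label{secmain}
In this section, $F$ is any convex function satisfying \eqref{growth}. Moduli of continuity are nondecreasing and tend to $0$ at $0$.

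\begin{thm}\label{main}
Let $u$ be a local minimizer with datum $g$. Assume that, in a ball $B_{8R}\Subset\Omega$, $|g|\le M$ and $g$ has modulus of continuity $\omega$. For every $\gamma\in(0,1)$, there are $C,t_0>0$, depending only on $n,\mu,\gamma,R,M$, such that
\begin{equation}\label{mainest}
\osc_{B_t(x)}u\le C\Big(\omega(t)+t+\sigma(t^\gamma)\log\frac1t\Big)\qquad\text{for all }x\in B_R,\ 0<t\le t_0 .
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] if $g$ is continuous in $\Omega$ and
\begin{equation}\label{logcond}
\liminf_{r\to0}\ \sigma(r)\log\frac1r=0,
\end{equation}
then $u$ is continuous in $\Omega$;
\item[(b)] if $\sigma(r)\le Cr^\alpha$ and $g\in\mathcal C^{0,\beta}_{\rm loc}(\Omega)$, with $0<\beta<\alpha\le1$, then $u\in\mathcal C^{0,\beta}_{\rm loc}(\Omega)$.
\end{enumerate}
\end{thm}

\begin{rem}
The constants do not depend on $u$. Condition \eqref{logcond} is weaker than Dini's condition, since $\sigma(r)\log\frac1r\le2\int_r^{\sqrt r}\sigma(s)\frac{ds}s$. It allows the unit ball of an anisotropy to have flat faces, in which case the level sets of $u$ may have corners.
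\end{rem}

The strategy is to compare a solution with its translates, as is done on convex domains, but with a cut-off function. The cut-off creates an error term involving $z(x+h)-z(x)$. The equation controls this difference only where $|\nabla v|$ is large at $x$ or at $x+h$, which need not be the case. However, if $v(x+h)-v(x)$ is large, then $|\nabla v|$ is large at some points in between, and we compare $z(x)$ and $z(x+h)$ with the value of $z$ there. This gives $L^m$ estimates up to $m\sim\log\frac1{|h|}$, which is enough to apply Lemma \ref{lemDG}. Testing the difference of two equations with a high power and a cut-off is a known device in uniqueness proofs; see for instance \cite{CMP}.

\subsection{Two inequalities on finite differences}
Let $v$ be a Lipschitz solution in $B_{7R}$ whose datum $G$ is bounded by $M$ and has modulus $\omega$. For $|h|\le t\le R$ and $m\ge2$, we define in $B_{6R}$
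$$w_h=v(\cdot+h)-v,\qquad b_h=z(\cdot+h)-z,\qquad d_h=|w_h|^{m-2}\,b_h\cdot\nabla w_h .$$
We have $|b_h|\le2\mu$, and $d_h\ge0$ because $\partial F$ is monotone. Moreover,
\begin{equation}\label{eqdiff}
\div b_h=w_h-\big(G(\cdot+h)-G\big).
\end{equation}
Let $\eta\ge0$ be Lipschitz and vanish outside $B_{5R}$. Testing \eqref{eqdiff} with $\eta|w_h|^{m-2}w_h$ and using $m-1\ge1$, we find
\begin{equation}\label{cacc}
\int\eta|w_h|^m+\int\eta\,d_h\le\omega(t)\int\eta|w_h|^{m-1}+\int|\nabla\eta|\,|w_h|^{m-1}|b_h| .
\end{equation}
The key step is a pointwise bound on the last integrand.

\begin{lem}\label{lemseg}
Let $0<r<1$ and $|h|\le t$. At almost every $x\in B_{5R}$,
$$|w_h|^{m-1}|b_h|\le2\sigma(r)|w_h|^{m-1}+2\mu(6\mu t)^{m-1}+\frac{3^mt}{r}\int_0^1\big(d_{sh}(x)+d_{(1-s)h}(x+sh)\big)\,ds .$$
\end{lem}
\begin{proof}
By Fubini's theorem, for a.e.\ $x$, the function $v$ is differentiable with $z\in\partial F(\nabla v)$ at $x$, at $x+h$, and at $y_s=x+sh$ for a.e.\ $s\in(0,1)$. Fix such an $x$ and set $a=|w_h(x)|$. We may assume that $a\ge6\mu t$ and $|b_h(x)|>2\sigma(r)$, since otherwise one of the first two terms suffices.

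Let $I$ be the set of $s\in(0,1)$ such that $v(y_s)$ lies in the middle third of the interval with endpoints $v(x)$ and $v(x+h)$. As $s\mapsto v(y_s)$ crosses this middle third, $t\int_I|\nabla v(y_s)|\,ds\ge a/3$. So the set $I'=\{s\in I:|\nabla v(y_s)|\ge\mu\}$ satisfies
\begin{equation}\label{cross}
t\int_{I'}|\nabla v(y_s)|\,ds\ge\frac a3-\mu t\ge\frac a6 .
\end{equation}
For $s\in I'$, both $|w_{sh}(x)|$ and $|w_{(1-s)h}(y_s)|$ are at least $a/3$. We apply Lemma \ref{lemconv} with $p=\nabla v(y_s)$, first with $p'=\nabla v(x)$ and then with $p'=\nabla v(x+h)$. Since $|z(y_s)-z(x)|+|z(x+h)-z(y_s)|\ge|b_h(x)|$, this yields
$$d_{sh}(x)+d_{(1-s)h}(y_s)\ge\Big(\frac a3\Big)^{m-2}r\,|\nabla v(y_s)|\,\big(|b_h(x)|-2\sigma(r)\big).$$
We integrate over $I'$ and conclude with \eqref{cross} and $6\cdot3^{m-2}\le3^m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assertions (a) and (b) follow from \eqref{mainest}, with $\gamma>\beta/\alpha$ for (b). By Proposition \ref{propapprox} with $B=B_{7R}$, it is enough to prove \eqref{mainest} for a Lipschitz solution $v$ as above. In what follows, $C$ and the required smallness of $t$ depend only on $n,\mu,\gamma,R,M$.

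\paragraph{Choice of the parameters.} We set
$$\kappa=\frac{1-\gamma}3,\qquad L=\log_3\frac1t,\qquad m=\kappa L,\qquad r=t^\gamma .$$
Then $m\ge2$ for small $t$, and
\begin{equation}\label{param}
3^m=t^{-\kappa},\qquad t^{-1/m}=3^{1/\kappa},\qquad \frac{3^mt}r=t^{2\kappa}.
\end{equation}
Let $\zeta$ and $\chi$ be $\frac1R$-Lipschitz functions with values in $[0,1]$, with $\zeta=1$ on $B_{2R}$, $\zeta=0$ outside $B_{3R}$, $\chi=1$ on $B_{4R}$ and $\chi=0$ outside $B_{5R}$. We define
$$\eta=\chi\,\max(\zeta,t^\kappa)^L,\qquad V=\{\zeta>t^\kappa\},\qquad N=\sup_{|h|\le t}\int\eta\,d_h .$$
Note that $N$ is finite because $v$ is Lipschitz. Almost everywhere,
\begin{equation}\label{gradeta}
|\nabla\eta|\le\frac{t^m}R\ \text{ outside }V,\qquad
|\nabla\eta|\le\frac LR\zeta^{L-1}\le\frac LR\min\big(\eta^{1-1/m},\,t^{-\kappa}\eta\big)\ \text{ in }V .
\end{equation}
In addition, if $x\in V$, $|y-x|\le t$ and $t$ is small, then
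\begin{equation}\label{shift}
\eta(y)\ge\big(1-t^{1-\kappa}/R\big)^L\eta(x)\ge\tfrac12\eta(x).
\end{equation}

\paragraph{The $L^m$ estimate.} We bound the last integral in \eqref{cacc}. By Lemma \ref{lemDG}, $|w_h|\le2M_1$ in $B_{5R}$, so the complement of $V$ contributes at most $(Ct)^m$. In $V$, we use Lemma \ref{lemseg} and \eqref{gradeta}, and get three terms.
\begin{itemize}
\item The first is at most $\frac{2L}R\sigma(r)\int(\eta^{1/m}|w_h|)^{m-1}$.
\item The second is at most $CL(6\mu t)^{m-1}\le(Ct)^m$, because $L/t\le t^{-2}=(9^{1/\kappa})^m$.
\item By \eqref{param} and \eqref{shift}, the third is at most
$$\frac{Lt^{\kappa}}R\int_0^1\!\!\int_V\big(\eta(x)d_{sh}(x)+2\eta(x+sh)d_{(1-s)h}(x+sh)\big)\,dx\,ds\le\frac{3Lt^\kappa}RN,$$
which is at most $N/2$ for small $t$.
\end{itemize}
Let $A=\omega(t)+\frac{2L}R\sigma(r)$. Since $\eta\le1$, \eqref{cacc} becomes
$$\int\eta|w_h|^m+\int\eta\,d_h\le A\int_{B_{5R}}(\eta^{1/m}|w_h|)^{m-1}+(Ct)^m+\frac N2 .$$
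For $X\ge0$, one has $AX^{m-1}\le\frac12X^m+(2A)^m$. Therefore, with $Q=C(A+t)$,
$$\frac12\int\eta|w_h|^m+\int\eta\,d_h\le Q^m+\frac N2\qquad\text{for all }|h|\le t .$$
Taking the supremum in $h$ gives $N\le2Q^m$, and then $\int_{B_{2R}}|w_h|^m\le4Q^m$.

\paragraph{Conclusion.} Let $B\subset B_{2R}$ be a ball of radius $t/2$. By H\"older's inequality and the second identity in \eqref{param},
$$\fint_B\fint_B|v(y)-v(y')|\,dy\,dy'\le2^n\sup_{|h|\le t}\fint_B|w_h|\le2^n\Big(\frac4{|B|}\Big)^{1/m}Q\le CQ .$$
By \eqref{DG}, the oscillation of $v$ on the concentric ball of radius $t/4$ is at most $CQ$. If $x\in B_R$, any two points of $B_t(x)$ are joined by a chain of at most ten such balls. This proves \eqref{mainest}. \qed

\subsection{A strict comparison principle for sets}
For an anisotropy $\varphi$, we write $\per_\varphi(E;U)=\int_U\varphi(D1_E)$, and $\partial E$ stands for the support of $D1_E$. In \cite[Section 4]{Mer}, a statement of the following kind is proved when $\varphi$ is smooth and elliptic and one of the boundaries is $\mathcal C^1$. Here both may be singular.

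\begin{cor}
Let $\varphi$ satisfy \eqref{logcond} and let $f_1>f_2$ be continuous in $\Omega$. Assume that $E_1\subset E_2$ and that $E_i$ minimizes $\per_\varphi(E)+\int_Ef_i$ under compact perturbations in $\Omega$. Then $\partial E_1\cap\partial E_2\cap\Omega=\emptyset$.
\end{cor}
\begin{proof}
Let $x_0\in\Omega$. Choose balls $B\Subset B'\Subset\Omega$ centered at $x_0$ and constants such that $f_1\ge s_1>s_2\ge f_2$ in $B'$. Let $u$ minimize $J_0(\cdot\,;B')$, with $F=\varphi$, among the functions equal to $s_2+(s_1-s_2)1_{E_1}$ outside $B$. By Theorem \ref{main}, $u$ is continuous in $B$.

We intersect all sets with $B'$ and let $P_\lambda(A)=\per_\varphi(A;B')+\lambda|A|$. The submodularity of the perimeter and the minimality of $E_1$ and $E_2$ give
\begin{align*}
P_\lambda(A\cup E_1)&\le P_\lambda(A)&&\text{if }\lambda\le s_1\text{ and }E_1\setminus A\subset B,\\
P_\lambda(A\cap E_2)&\le P_\lambda(A)&&\text{if }\lambda\ge s_2\text{ and }A\setminus E_2\subset B.
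\end{align*}
Let $\tilde u$ equal $\max(u,s_1)$ in $E_1$, $u$ in $E_2\setminus E_1$, and $\min(u,s_2)$ outside $E_2$. Then $\{\tilde u>\lambda\}$ is obtained from $\{u>\lambda\}$ by one or both of these operations. Integrating in $\lambda$ with the coarea formula, we get $J_0(\tilde u;B')\le J_0(u;B')$, so $\tilde u=u$ by uniqueness. Thus $u\ge s_1$ a.e.\ in $E_1$ and $u\le s_2$ a.e.\ outside $E_2$. As $u$ is continuous at $x_0$, this point cannot lie on both boundaries.
\end{proof}

\section{On the role of differentiability}\label{secC1}
In this section, $F=\varphi$ is an anisotropy. We denote by $\Sigma_u$ the set of points $x\in\Omega$ such that $\lim_{t\to0}\osc_{B_t(x)}u>0$.

\begin{thm}\label{thmC1}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi\in\mathcal C^1(\R^n\setminus\{0\})$;
\item[(ii)] in every open set, every local minimizer $u$ with continuous datum has $\mathcal H^{n-1}(\Sigma_u)=0$.
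\end{enumerate}
If $n=2$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] in every open set, every local minimizer with continuous datum is continuous.
\end{enumerate}
\end{thm}

\begin{rem}
The implication (i)$\Rightarrow$(ii) is close to the jump inclusion theorem of Chambolle and \L asica \cite{CL}, who identified differentiability of the regularizer as the property which prevents new jumps. We deduce it from Lemma \ref{lemseg}.
\end{rem}

\subsection{Sufficiency}
Let $B_{8R}\Subset\Omega$. We keep the notation of Section \ref{secmain}, with $m=2$ and $v=SG_j$ given by Proposition \ref{propapprox}. Constants may now depend on $u$, but not on $j$.

\paragraph{(i) implies (ii).} The functions $SG_j$ have bounded total variations, so $\int_{B_{5R}}|w_h|\le Ct$ for $|h|\le t$. Hence \eqref{cacc} with $\eta=\chi$ gives $\int_{B_{4R}}d_h\le Ct$. Using \eqref{cacc} again with $\eta=\zeta$, and Lemma \ref{lemseg} with $r=\sqrt t$, we obtain
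\begin{equation}\label{L2}
\int_{B_{2R}}w_h^2\le Ct\,\theta(t),\qquad\theta(t):=\omega(t)+\sigma(\sqrt t)+\sqrt t\longrightarrow0 .
\end{equation}
Letting $j\to\infty$, we see that \eqref{DG} and \eqref{L2} hold for $u$.

Let $\Sigma^\delta$ be the set of points of $B_R$ where the limit oscillation is at least $\delta>0$, and let $x_1,\dots,x_k$ be a maximal $t$-separated subset of $\Sigma^\delta$. For small $t$, \eqref{DG} with $\rho=t/4$ and Jensen's inequality give
$$\delta^2t^n\le C\fint_{|h|\le t}\int_{B_{t/2}(x_i)}|u(y+h)-u(y)|^2\,dy\,dh .$$
These balls are disjoint, so $k\,t^{n-1}\le C\delta^{-2}\theta(t)$ by \eqref{L2}. The balls $\overline{B_t(x_i)}$ cover $\Sigma^\delta$, hence $\mathcal H^{n-1}(\Sigma^\delta)=0$.

\paragraph{(ii) implies (iii) in the plane.} Since $\mathcal H^1(\Sigma_u)=0$, some circle $\partial B_\rho$ with $\rho<R$ does not meet $\Sigma_u$. Let $\delta>0$. By compactness of the circle, there is $\tau\in(0,\rho)$ such that $\omega(\tau)\le\delta$ and, for all $|h|\le\tau$,
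$$u(\cdot+h)-u\le\delta\quad\text{a.e.\ in }B_{\rho+\tau}\setminus B_\rho .$$
Let $\eta$ be a cut-off function in $B_{\rho+\tau}$ equal to $1$ on $B_\rho$. Testing \eqref{eqdiff} with $\eta(w_h-\delta)^+$ gives
$$\int\eta\,\big((w_h-\delta)^+\big)^2\le2\mu\int|\nabla\eta|\,(w_h-\delta)^+ .$$
The right-hand side tends to $0$ as $j\to\infty$. So $u(\cdot+h)-u\le\delta$ a.e.\ in $B_\rho$ for all $|h|\le\tau$, and $\osc_{B_{\tau/2}}u\le\delta$. The center of the balls, which is an arbitrary point of $\Omega$, is therefore not in $\Sigma_u$.

\subsection{Two examples}
Both examples have $g=0$ and are checked by calibration. Assume that $z$ takes its values in the Wulff shape $\partial\varphi(0)$, that $\div z=u$, and that $z_\eps=z*K_\eps$ satisfies $\int_Uz_\eps\cdot Du\to\int_U\varphi(Du)$ for all $U\Subset\Omega$. For any competitor $v$ in $U$,
$$\int_U\varphi(Dv)\ge\int_Uz_\eps\cdot Du-\int_U(v-u)\div z_\eps\longrightarrow\int_U\varphi(Du)-\int_Uu(v-u).$$
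Since $\frac12v^2\ge\frac12u^2+u(v-u)$, $u$ is then a local minimizer.

\paragraph{Without differentiability, jumps appear.} If (i) fails, there are a unit vector $\nu$ and vectors $\xi$ and $e\neq0$ such that $\xi\pm e\in\partial\varphi(\nu)$. In particular $e\cdot\nu=0$. In $\Omega=B_1$, let
$$u=|e|\sgn(x\cdot\nu),\qquad z=\xi+\sgn(x\cdot\nu)\,\frac{x\cdot e}{|e|}\,e .$$
Then $\div z=u$. The fields $z$ and $z_\eps$ take their values in $\partial\varphi(\nu)$, so $z_\eps\cdot Du=\varphi(Du)$. Thus $u$ is a local minimizer which jumps across a hyperplane, and both (ii) and (iii) fail. This ends the proof of Theorem \ref{thmC1}. \qed

\paragraph{The exponent $\alpha$ in Theorem \ref{main}(b) cannot be exceeded.} Let $\varphi$ be the $\ell^q$ norm with $1<q<2$, so that $\alpha=q-1$. Let $q'$ be the conjugate exponent and $\psi(s)=(1-|s|^{q'})^{1/q'}$. For $|\lambda|,|x_1|<1$, set
$$Y(\lambda,x_1)=-\int_{|x_1|}^1\psi'(\lambda s)\,ds .$$
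We have $Y(0,x_1)=0$, $\partial_{x_1}Y=\psi'(\lambda x_1)$, and $\partial_\lambda Y>0$ for $\lambda\ne0$. So the relation $x_2=Y(u,x_1)$ defines near the origin of $\R^n$ a continuous function $u$, increasing in $x_2$. It is $\mathcal C^1$ for $x_2\ne0$, with
$$\nabla u=\partial_2u\,\big(-\psi'(ux_1),1,0,\dots,0\big),$$
and in particular $u\in W^{1,1}_{\rm loc}$. The continuous field $z=(ux_1,\psi(ux_1),0,\dots,0)$ lies on the boundary of the unit ball of $\ell^{q'}$, at a point where $\nabla u$ is an outer normal. Hence $z\cdot\nabla u=\varphi(\nabla u)$. Moreover,
$$\div z=u+x_1\big(\partial_1u+\psi'(ux_1)\partial_2u\big)=u$$
for $x_2\ne0$, and so in the sense of distributions, since $z$ is continuous. Thus $u$ is a local minimizer. As $Y(\lambda,0)\sim\lambda^{q'-1}/q'$ when $\lambda\to0^+$, we have $u\sim(q'x_2)^{q-1}$ on $\{x_1=0\}$ when $x_2\to0^+$. So $u\notin\mathcal C^{0,\beta}_{\rm loc}$ for any $\beta>\alpha$.

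\section{Two results for smoother integrands}\label{secsmooth}
Both proofs use the derivative of \eqref{ELeps} in a direction $e$:
\begin{equation}\label{lin}
\partial_ev_\eps-\div(a\nabla\partial_ev_\eps)=\partial_eG,\qquad a=D^2F_\eps(\nabla v_\eps).
\end{equation}
We always take $\eps\le1$ so small that $\eps\|\nabla G\|_\infty\le1$. By Lemma \ref{lemtorus}, $\eps|\nabla v_\eps|\le1$.

\subsection{Elliptic anisotropies}
Under ellipticity, the loss in \eqref{mainest} disappears. We follow the Bernstein scheme that Porretta \cite{Por} used for the Euclidean norm.

\begin{thm}
Let $F=\varphi\in\mathcal C^3(\R^n\setminus\{0\})$ be an anisotropy such that $D^2\varphi(p)$ is positive definite on $p^\perp$ for all $p\ne0$. For $u$ and $g$ as in Theorem \ref{main},
$$\osc_{B_t(x)}u\le C(\varphi,R)\,\big(\omega(t)+t\big)\qquad\text{for all }x\in B_R,\ 0<t\le R .$$
In particular, $u$ is locally Lipschitz if $g$ is.
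\end{thm}
\begin{proof}
We first show that, for every $G\in\mathcal C^\infty(\T)$,
\begin{equation}\label{lip}
\|\nabla SG\|_{L^\infty(B_{2R})}\le\|\nabla G\|_{L^\infty(B_{3R})}+C(\varphi,R).
\end{equation}
Let $f=|\nabla v_\eps|$, $\nu=\nabla v_\eps/f$, $\Pi=I-\nu\otimes\nu$, $H=D^2v_\eps$ and $T=|\Pi H\Pi|$. For $|p|\ge2$, homogeneity gives $|D^2(\varphi*K_\eps)-D^2\varphi|(p)\le C\eps|p|^{-2}$. So there is $f_0=f_0(\varphi)$ such that, where $f\ge f_0$,
$$a\ge D^2\varphi(\nabla v_\eps)\ge\frac cf\,\Pi,\qquad|a|\le\frac Cf,\qquad|D^3F_\eps(\nabla v_\eps)|\le\frac C{f^2}.$$
At such points, \eqref{lin} gives
$$\div(a\nabla f)=f-\nu\cdot\nabla G+\frac{\tr(aH\Pi H)}f\ge f-|\nabla G|+c\,\frac{T^2}{f^2}.$$
Let $\eta$ be a smooth cut-off function in $B_{3R}$ equal to $1$ on $B_{2R}$, and consider a maximum point of $\eta^2f$. We may assume that $\eta^2f>f_0$ there. At this point, $H\nu=\nabla f=-2f\nabla\eta/\eta$ and $D^2f\le Cf\eta^{-2}I$. Hence $|H|\le T+Cf/\eta$ and
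$$\div(a\nabla f)\le\frac C{\eta^2}+\frac C{f^2}|H||\nabla f|\le\frac C{\eta^2}+\frac{CT}{f\eta}\le\frac{C'}{\eta^2}+c\,\frac{T^2}{f^2}.$$
Comparing the two bounds, we get $\eta^2f\le|\nabla G|+C'$ at the maximum point. Letting $\eps\to0$ proves \eqref{lip}.

Now take $G_j$ from Proposition \ref{propapprox} with $B=B_{7R}$. Let $G_j'=G_j+\tilde\eta\,(G_j*K_t-G_j)$, where $\tilde\eta$ is a smooth cut-off in $B_{4R}$ equal to $1$ on $B_{3R}$. Then $\|G_j'-G_j\|_\infty\le\omega(t)$, and $|\nabla G'_j|\le C\omega(t)/t$ in $B_{3R}$. By Lemma \ref{lemtorus} and \eqref{lip},
$$\osc_{B_t(x)}SG_j\le2\omega(t)+\osc_{B_t(x)}SG'_j\le C\big(\omega(t)+t\big).$$
We conclude by letting $j\to\infty$.
\end{proof}

\subsection{The singular part of the derivative}
The jump part of $Du$ is known to be dominated by that of $Dg$ \cite{CCN07,Jal,CL}. \L asica and Rybka \cite{LR} bounded the total mass of $D^su$ on convex domains, and stated the corresponding local bound on the Cantor part as an open question for $n\ge2$. The next theorem gives this bound, in particular for the Euclidean norm.

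\begin{thm}
Assume that $\sigma(r)\le Cr$. Let $u$ be a local minimizer with datum $g\in BV_{\rm loc}(\Omega)\cap L^2_{\rm loc}(\Omega)$. Then $D^su=\vartheta\,D^sg$ for some Borel function $\vartheta:\Omega\to[0,1]$. In particular, $u\in W^{1,1}_{\rm loc}$ if $g\in W^{1,1}_{\rm loc}$.
\end{thm}
\begin{proof}
The assumption gives $|D^2F(p)|\le C/|p|$ for $|p|>\mu$, so $|a|\le C/|\nabla v_\eps|$ where $|\nabla v_\eps|\ge\mu+2$. Fix a ball $B\Subset\Omega$, a function $\eta\in\mathcal C^\infty_c(B)$, a unit vector $e$, and numbers $k\ge\mu+2$ and $l>0$. Take $G=G_j$ from Proposition \ref{propapprox} and set $f=\partial_ev_\eps$.

We test \eqref{lin} with $\eta^2\beta(f)$, where $\beta(s)=1-k/s$ for $s>k$ and $\beta(s)=0$ otherwise. Since $a\ge0$ and $s\beta(s)=(s-k)^+$, Young's inequality gives
$$\int\eta^2(f-k)^+\le\int\eta^2\beta(f)\,\partial_eG_j+\int_{\{f>k\}}\frac{\beta(f)^2}{\beta'(f)}\,a\nabla\eta\cdot\nabla\eta .$$
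On $\{f>k\}$, we have $\beta^2/\beta'\le f^2/k$ and $|a|\le C/f$. Also, $\beta(f)\partial_eG_j\le(\partial_eG_j-l)^++l|f|/k$. Therefore
$$\int\eta^2(\partial_ev_\eps-k)^+\le\int\eta^2(\partial_eG_j-l)^++\frac{C_\eta(1+l)}k\int_\T|\nabla v_\eps| .$$
We let $\eps\to0$ and then $j\to\infty$. The last integral stays bounded, by Lemma \ref{lemtorus} and Proposition \ref{propapprox}. The left-hand side is lower semicontinuous under the convergence of distributions, and $(\partial_eG_j-l)^+\le(D_eg-l\,dx)^+*K_{\delta_j}$ in $B$. We obtain
$$\int\eta^2\,d(D^s_eu)^+\le\int\eta^2\,d(D_eu-k\,dx)^+\le\int\eta^2\,d(D_eg-l\,dx)^++\frac{C(1+l)}k .$$
Letting $k\to\infty$ and then $l\to\infty$ gives $(D_e^su)^+\le(D_e^sg)^+$ as measures.

Let $X_u$ and $X_g$ be the densities of $D^su$ and $D^sg$ with respect to $|D^su|+|D^sg|$. At almost every point for this measure, $(X_u\cdot e)^+\le(X_g\cdot e)^+$ holds for a countable dense set of directions $e$, hence for all of them. This forces $X_u=\vartheta X_g$ with $0\le\vartheta\le1$.
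\end{proof}

\end{document}
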